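# Gibbs states for the cubic Schrödinger equation on the circle up to the analytic threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vaninsky and Zhidkov built invariant Gibbs states for the cubic Schrödinger equation on the circle from its higher Hamiltonians. These states live on functions of finite smoothness. We determine how smooth a Gibbs state can be, for both signs of the nonlinearity. Consider the Gaussian measure whose Fourier coefficients have standard deviations $\langle k\rangle^{-s}/v(k)$, where $s>1/2$ and $v$ is submultiplicative. It is equivalent to an invariant probability measure if and only if $v(k)^{1/|k|}\to1$. Thus there are Gibbs states on Gevrey and quasi-analytic classes. On the other hand, no nondegenerate measure with independent complex Gaussian Fourier coefficients which lives on analytic functions is even quasi-invariant. If it lives on entire functions, the flow makes it singular. The states are obtained as limits of symplectic volumes on finite-gap manifolds. The obstruction comes from the zeros of an explicit tau function.

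## 1. Introduction

We study the equation
$$
i\psi_t=-\psi''+2\kappa|\psi|^2\psi,\qquad x\in\mathbb T=\mathbb R/2\pi\mathbb Z,\quad \kappa=\pm1,
$$
for a complex function $\psi=\sum\psi_ke^{ikx}$. It is Hamiltonian for the form $\omega(\xi,\eta)=\operatorname{Im}\sum\bar\xi_k\eta_k$. It generates a jointly continuous flow $\Phi_t$ on $L^2$, which conserves the $L^2$ norm and preserves $H^1$ and $H^2$ [B1]. Both signs of $\kappa$ are allowed throughout.

Given a positive sequence $w$, let $\gamma_w$ be the law of
$$
\psi(x)=\sum_{k\in\mathbb Z}\frac{g_k}{w(k)}e^{ikx},
$$
where the $g_k$ are independent standard complex Gaussians, $\mathbb E|g_k|^2=1$. Write $\langle k\rangle=1+|k|$.

The Gibbs state of the basic Hamiltonian has a density with respect to $\gamma_w$ for $w=\langle k\rangle$ [LRS, B2, M]. Vaninsky [V1] constructed an additional state, with $w=\langle k\rangle^2$, and Zhidkov [Z] treated the higher integer powers. Chapouto and Forlano [CF] reached $w=\langle k\rangle^s$, $1/2<s<1$, in the defocusing case. Quasi-invariance theorems such as [PTV] also concern power weights. We ask what happens when $w$ grows faster.

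A *submultiplicative weight* is an even function $v:\mathbb Z\to[1,\infty)$ with $v(0)=1$ and $v(k+l)\le v(k)v(l)$. We call $w$ *admissible* if
$$
w(k)\asymp\langle k\rangle^sv(k)
$$
for such a $v$ and some $s>1/2$. Put
$$
a(\psi)=\liminf_{|k|\to\infty}\frac{-\log|\psi_k|}{|k|},\qquad a_w=\liminf_{|k|\to\infty}\frac{\log w(k)}{|k|}.
$$
Then $a(\psi)$ is the half-width of the strip of analyticity of $\psi$, and $a(\psi)=a_w$ for $\gamma_w$-almost every $\psi$. For admissible $w$, Fekete's lemma shows that $a_w=0$ is the Gelfand–Raikov–Shilov condition $v(k)^{1/|k|}\to1$.

**Example.** An even $w$ is admissible if $\log(w(k)\langle k\rangle^{-s})$ is eventually nondecreasing and concave in $k>0$ for some $s>1/2$. Hence
$$
\langle k\rangle^s\quad(s>\tfrac12),\qquad \langle k\rangle^pe^{c|k|^\theta}\quad(p\in\mathbb R,\ c>0,\ 0<\theta<1),\qquad e^{|k|/\log(e+|k|)}
$$
are admissible, with $a_w=0$. Taking concave majorants shows that every sequence $e^{o(|k|)}$ is dominated by an admissible $w$ with $a_w=0$.

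Let $J_n$ be the squared half-length of the $n$-th spectral gap of the Lax operator, defined in section 2. It is an integral of motion. Our first theorem constructs the state $e^{-\sum w(n)^2J_n}\,d\,\mathrm{vol}$.

**Theorem 1.** *Let $w$ be admissible and $a_w=0$. Then:*

*(i) the limit $W=\lim_{M\to\infty}\sum_{|n|\le M}w(n)^2(J_n-|\psi_n|^2)$ exists in $\gamma_w$-probability;*

*(ii) there is a positive integral of motion $\chi$ such that $d\mu_w=\chi e^{-W}d\gamma_w$ is a probability measure, and the field $(\Phi_t\psi)(x)$ is stationary in $x$ and $t$ under $\mu_w$;*

*(iii) almost surely, $\sum_kw(k)^2\sup_{t\in\mathbb R}\big(|(\Phi_t\psi)_k|-|\psi_k|\big)^2<\infty$.*

The next theorem needs no regularity of $w$.

**Theorem 2.** *Let $w$ be any positive sequence with $a_w>0$, and let $t\notin\pi\mathbb Z$.*

*(i) For each $b>0$, $\gamma_w\{a(\Phi_t\psi)<b\}>0$. Thus $\Phi_{t*}\gamma_w$ is not absolutely continuous with respect to $\gamma_w$, and no invariant measure is equivalent to $\gamma_w$.*

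*(ii) For $\gamma_w$-almost every $\psi$, the function $\Phi_t\psi$ is not entire. Thus, if $a_w=\infty$, then $\Phi_{t*}\gamma_w\perp\gamma_w$, and no invariant probability measure is absolutely continuous with respect to $\gamma_w$.*

For exponential weights a part of the Gibbs state survives.

**Theorem 3.** *If $w$ is admissible and $a_w>0$, there is an invariant probability measure absolutely continuous with respect to $\gamma_w$.*

**Corollary.** *For admissible $w$ the following are equivalent: $\gamma_w$ is equivalent to an invariant probability measure; $\gamma_w$ is quasi-invariant; $\gamma_w$-almost every function fails to be real analytic.*

For $w=\langle k\rangle^2$ and $\kappa=1$, the measure $\mu_w$ is equivalent to the state of [V1], up to the normalization of the circle and the temperature. By Kakutani's theorem, $\mu_w\perp\mu_{w'}$ unless $\sum(w/w'-1)^2<\infty$. The factor $\chi$ plays the role of the usual conserved cut-off, and we do not claim that it can be omitted. We also leave open whether Theorem 2 holds at nonzero multiples of $\pi$.

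Invariant measures on smooth functions can be produced from action–angle coordinates, as Tzvetkov [T] did for the Benjamin–Ono equation. The issue here is their relation to Gaussian measures. For the basic Gibbs state this relation is studied in [MV, V2, GLM], and [MV, V2] consider symplectic volumes in the limit of infinite genus. Our spectral estimates follow the weighted gap estimates of Djakov–Mityagin [DM], Pöschel [P] and Molnar [Mo]. In particular, the idea of replacing high Fourier coefficients by coefficients adapted to the gaps is taken from [P]. The distinction between subexponential and exponential weights appears in the deterministic theory of KdV of Kappeler and Pöschel [KP]. Singular transport of Gaussian measures is known for the Szegő equation [CT] and for Schrödinger equations in higher dimensions [C], by different mechanisms.

The paper has two parts. Sections 2–4 construct coordinates whose moduli are conserved. Sections 5–7 use them to prove Theorems 1 and 3, with finite-gap manifolds in the role that the Ablowitz–Ladik system has in [V1]. The second part is independent of the first. Section 8 computes a tau function, and section 9 derives Theorem 2 from it.

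We write $D=-i\partial_x$ and $\sigma_3=\operatorname{diag}(1,-1)$. The operator $D^{-1}$ is zero on constants, and $\operatorname{av}$ is the mean over $\mathbb T$. The symbol $\|f\|_{\ell^p}$ refers to the Fourier coefficients of $f$.

## 2. The spectral problem. Gap coordinates

For $V=(q,r)\in L^2\times L^2$ consider
$$
L=\begin{pmatrix}D&q\\ r&-D\end{pmatrix}.
$$
We identify $\psi$ with the potential $(\psi,\kappa\bar\psi)$. Let $\Delta(\lambda)$ be half the trace of the unimodular monodromy matrix of $Lf=\lambda f$.

We use the following classical facts; see [GK]. The function $\Delta$ depends continuously on $V\in L^2\times L^2$. It is preserved by translations and, by the Lax equation and continuity, by $\Phi_t$. The periodic and antiperiodic eigenvalues are the zeros of $\Delta^2-1$, with the same algebraic multiplicities. For large $|n|$, exactly two zeros $\lambda_n^\pm$ lie in the disc $|\lambda-n/2|<1/8$. We set
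$$
J_n=\tfrac14|\lambda_n^+-\lambda_n^-|^2
$$
whenever this disc contains exactly two zeros, and $J_n=0$ otherwise.

Conjugation by $e^{in\sigma_3x/2}$ turns $L-n/2$ into
$$
L_n=\sigma_3D+V_n,\qquad V_n=\begin{pmatrix}0&e^{-inx}q\\ e^{inx}r&0\end{pmatrix},
$$
acting on periodic functions. Fix $n$ and a submultiplicative weight $v$. For a $2\times2$ matrix function $Z$ with Fourier coefficients $Z^{ab}_j$ put
$$
|Z|_p=\sum_{a,b=1}^2\big\|v(j+(b-a)n)Z_j^{ab}\big\|_{\ell^p_j},\qquad p=1,2.
$$
Submultiplicativity and Young's inequality bound both $|YZ|_p$ and $|ZY|_p$ by $|Y|_1|Z|_p$. Note that $|V_n|_2=\|vq\|_{\ell^2}+\|vr\|_{\ell^2}$. The small parameter is
$$
[V]_n=\sup\big\{|\langle D\rangle^{-1}(V_nG)|_1:\ G\text{ diagonal},\ |\langle D\rangle G|_2\le1\big\}.
$$
Let also $\|f\|_{\tau,v}=\sup_k\langle k\rangle^\tau v(k)|f_k|$. All constants in this section are independent of $n$ and $v$.

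**Lemma 1.** *We have $[V]_n\le C|V_n|_2$. For $0<\tau<1$,*
$$
[V]_n\le C_\tau\langle n\rangle^{-\tau}\log(2+|n|)\,(\|q\|_{\tau,v}+\|r\|_{\tau,v}).
$$

*Proof.* The first bound follows by applying $|\langle D\rangle^{-1}Z|_1\le C|Z|_2$ twice.

For the second, let $g$ be an entry of $G$ and put $b_j=v(j)|g_j|$. Then $\sum b_j\le C$ and $b_j\le\langle j\rangle^{-1}$. Splitting according to whether $|k-j|\ge|k|/2$, we get
$$
v(k)|(qg)_k|\le\|q\|_{\tau,v}\sum_j\langle k-j\rangle^{-\tau}b_j\le C\|q\|_{\tau,v}\langle k\rangle^{-\tau}.
$$
The same holds for $r$. Finally, $\sum_k\langle k\rangle^{-\tau}\langle k\mp n\rangle^{-1}\le C\langle n\rangle^{-\tau}\log(2+|n|)$. ∎

**Lemma 2.** *For each $E\ge1$ there are $\varepsilon_*,C>0$ with the following property. On the domain $|V_n|_2<E$, $[V]_n<\varepsilon_*$ there is a holomorphic function $z_n=q_n+F_n$, whose value does not depend on $E$ or $v$, such that:*

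*(i) $v(n)|F_n|\le C[V]_n^2$;*

*(ii) for $v\equiv1$, the norm of $dF_n$ on $L^2\times L^2$ is at most $C[V]_n$, and $|\partial F_n/\partial q_n|\le C[V]_n^2$;*

*(iii) if $r=\kappa\bar q$, then $L_n$ has a two-dimensional invariant subspace on which its eigenvalues $\zeta^\pm$ satisfy*
$$
|\zeta^\pm|\le C[V]_n,\qquad(\zeta^+-\zeta^-)^2=4\kappa|z_n|^2.
$$

*Proof.* Write $\varepsilon=[V]_n$. We look for $\Omega=I+Y$, with $\operatorname{av}Y=0$, and a constant matrix $h$ such that $L_n\Omega=\Omega h$. This is equivalent to
$$
h=\operatorname{av}V_n(I+Y),\qquad Y=\sigma_3D^{-1}\big(Yh-V_n(I+Y)\big).\tag{2.1}
$$
Split $Y=Y^d+Y^o$ into its diagonal and off-diagonal parts, and use the norm
$$
\|Y\|_*=|Y^o|_1+(4E)^{-1}|DY^d|_2.
$$
With constants depending on $E$, we have $|Y|_1\le C\|Y\|_*$ and
$$
\|D^{-1}V_n\|_*\le C\varepsilon,\qquad\|D^{-1}(V_nY^d)\|_*\le C\varepsilon\|Y\|_*,\qquad\|D^{-1}(V_nY^o)\|_*\le\tfrac14\|Y\|_*,
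$$
$$
\|D^{-1}(Yh)\|_*\le C\|Y\|_*|h|_1,\qquad|\operatorname{av}V_n|_1\le C\varepsilon,\qquad|\operatorname{av}V_nY|_1\le C\|Y\|_*.
$$
For small $\varepsilon$, the right side of (2.1) is therefore a contraction with constant $1/2$ on a small ball. Iteration from $Y=0$ converges uniformly to a solution with
$$
\|Y\|_*+|h|_1\le C\varepsilon.
$$
This solution is holomorphic in $V$, and the iterates do not involve $v$ or $E$. By (2.1), $\Omega\in H^1$. Its columns are independent because $\operatorname{av}\Omega=I$.

Next we symmetrize $h$, as in degenerate perturbation theory [dC]. Let $Z^\sharp$ be $Z$ with its two diagonal entries exchanged. This operation reverses products and preserves $|\cdot|_p$. Moreover $V_n^\sharp=V_n$ and $\sigma_3^\sharp=-\sigma_3$. Put
$$
\Gamma=\operatorname{av}\Omega^\sharp\Omega=I+\operatorname{av}Y^\sharp Y,\qquad|\Gamma-I|_1\le C\varepsilon^2.
$$
Then $\Gamma$ is $\sharp$-invariant. So is $\Gamma h=\operatorname{av}\Omega^\sharp L_n\Omega$, by integration by parts. Define $\Gamma^{\pm1/2}$ by the binomial series. The matrix $\tilde h=\Gamma^{-1/2}(\Gamma h)\Gamma^{-1/2}$ is similar to $h$ and is $\sharp$-invariant, so it has the form
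$$
\tilde h=\begin{pmatrix}c&z_n\\ z_n^*&c\end{pmatrix}.
$$
This defines $z_n$. We have
$$
F_n=(\tilde h-h)^{12}+(\operatorname{av}V_nY^d)^{12}.\tag{2.2}
$$
Since $|\tilde h-h|_1\le C\varepsilon^3$ and $|\operatorname{av}V_nY^d|_1\le C\varepsilon\|Y\|_*$, we obtain (i).

For (ii), perform the construction with $E+1$ and then decrease $\varepsilon_*$. By Lemma 1, $|F_n|\le C\varepsilon^2$ on the $L^2$ ball of radius $\varepsilon$ about $V$. Cauchy's estimate gives the bound on $dF_n$.

Now let $\partial=\partial/\partial q_n$. The matrix $e=\partial V_n$ is constant, so $D^{-1}e=0$ and $\operatorname{av}eY=0$. At fixed $Y$, the derivative of the right side of (2.1) is thus $\sigma_3D^{-1}(Ye-eY)$, which has norm $O(\varepsilon)$. The contraction property gives $\|\partial Y\|_*\le C\varepsilon$. Hence $\partial\Gamma=O(\varepsilon^2)$ and $\partial h=O(1)$, so that $\partial(\tilde h-h)=O(\varepsilon^2)$. Also
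$$
\partial\operatorname{av}V_nY^d=\operatorname{av}V_n\partial Y^d=O(\varepsilon^2).
$$
Together with (2.2), this proves (ii).

If $r=\kappa\bar q$, the conjugate-linear automorphism
$$
\begin{pmatrix}a&b\\ c&d\end{pmatrix}\mapsto\begin{pmatrix}\bar d&\kappa\bar c\\ \kappa\bar b&\bar a\end{pmatrix}
$$
fixes $V_n$ and commutes with $\sigma_3D$ and $\sharp$. It therefore fixes every iterate, and also $\tilde h$. Thus $z_n^*=\kappa\bar z_n$, which gives (iii). ∎

## 3. Integrals of motion. Bounds for the orbits

Until the end of section 7, $w\asymp\langle k\rangle^sv$ is admissible. Moving a power of $\langle k\rangle$ into $v$, we assume $1/2<s<1$. Fix $\beta$ with $(2s+1)/4<\beta<s$, and put $\varepsilon_n=\langle n\rangle^{-\beta}\log(2+|n|)$. Then $\beta>1/2$ and
$$
\sum\varepsilon_n^2<\infty,\qquad\langle n\rangle^\beta\varepsilon_n^2\to0,\qquad\sum\langle n\rangle^{2s}\varepsilon_n^4<\infty.\tag{3.1}
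$$

For a submultiplicative weight $u$, let $X_u$ be the separable Banach space of functions with $\langle k\rangle^\beta u(k)\psi_k\to0$, normed by $\|\psi\|_u=\|\psi\|_{\beta,u}$. Its open ball of radius $R$ about zero is $B_u(R)$. We omit the index when $u\equiv1$. Then $X_v\subset X\subset L^2$ and $\gamma_w(X_v)=1$.

**Lemma 3.** *(i) The modulus $|z_n|$ is constant on every orbit of the flow, or of the translations, which stays in the domain of Lemma 2.*

*(ii) For $\psi\in X$, we have $|z_n|^2=J_n$ for all large $|n|$.*

*Proof.* By Lemma 2(iii), $4\kappa|z_n|^2$ is the square of a difference of two zeros of $\Delta^2-1$. Along the orbit it is continuous and takes values in a fixed countable set. This proves (i). For (ii), note that $[V]_n\to0$ by Lemma 1, so $n/2+\zeta^\pm$ are the zeros $\lambda_n^\pm$ for large $|n|$. ∎

**Lemma 4.** *The flow preserves $X$. If $\|\psi\|\le K$, then $\sup_t\|\Phi_t\psi\|\le C(K)\|\psi\|$.*

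*Proof.* We first obtain a weaker bound, by the method of Killip, Vişan and Zhang [KVZ] in Riccati form. Let $(q,r)=(\psi,\kappa\bar\psi)$ and $y\ge C(1+\|\psi\|_{\ell^2}^2)$. Since $\|(D-iy)^{-1}f\|_{\ell^1}\le Cy^{-1/2}\|f\|_{\ell^2}$, the equation
$$
g=-(D-iy)^{-1}(q+rg^2)
$$
is solved by contraction. The solution is continuous in $\psi\in L^2$, and $\|g\|_{\ell^1}\le Cy^{-1/2}\|\psi\|_{\ell^2}$.

For $\lambda=iy/2$, the vector $(g,1)^T\exp i\int_0^x(rg-\lambda)$ solves $Lf=\lambda f$. Hence
$$
\Delta(\lambda)=\cos2\pi(\operatorname{av}rg-\lambda),
$$
and $\operatorname{av}rg$ is conserved by continuity. On the other hand,
$$
\operatorname{av}rg=-\kappa\sum_k\frac{|\psi_k|^2}{k-iy}+O\big(y^{-2}\|\psi\|_{\ell^2}^4\big).
$$
Take imaginary parts, multiply by $y$, and use conservation of $\|\psi\|_{\ell^2}$. This gives
$$
\sum_k\frac{k^2|(\Phi_t\psi)_k|^2}{k^2+y^2}\le\sum_k\frac{k^2|\psi_k|^2}{k^2+y^2}+\frac Cy\|\psi\|_{\ell^2}^4\le C(K)y^{1-2\beta}\|\psi\|^2.
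$$
Choose $y=|n|$ for large $|n|$, and use the $L^2$ norm for the remaining modes. We find
$$
\sup_t\|\Phi_t\psi\|_{\tau,1}\le C(K)\|\psi\|\tag{3.2}
$$
with $\tau=\beta-1/2$.

Suppose (3.2) holds for some $\tau\in(0,\beta]$. By Lemmas 1–3, for $|n|$ larger than a constant depending on $K$,
$$
|(\Phi_t\psi)_n|\le|\psi_n|+|F_n(\psi)|+|F_n(\Phi_t\psi)|\le|\psi_n|+C(K)\langle n\rangle^{-3\tau/2}\|\psi\|.
$$
So (3.2) holds with $\min(\beta,3\tau/2)$ in place of $\tau$. Finitely many steps reach $\tau=\beta$. The last display with $\tau=\beta$ shows that $\Phi_t\psi\in X$. ∎

## 4. Change of variables in the function space

Given $N\ge0$, set
$$
F(\psi)=\sum_{|n|\ge N}F_n(\psi)e^{inx},\qquad T=I+F.
$$
The Fourier coefficients of $T\psi$ are $z_n$ for $|n|\ge N$ and $\psi_n$ for $|n|<N$. Derivatives, traces and determinants of these maps are taken over $\mathbb R$. Hilbert–Schmidt norms refer to $L^2$ unless stated otherwise.

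**Lemma 5.** *For each $R>0$ there is $N=N(R)$, equal to $0$ for small $R$, such that the following hold for every submultiplicative weight $u$.*

*(i) On $B_u(3R)$, the map $F$ is smooth into $X_u$, and*
$$
u(n)|F_n|\le C_R\varepsilon_n^2,\qquad\|F\|_u\le R/2,\qquad\|dF\|_{X_u\to X_u}\le\tfrac12,\qquad\|dF\|_{HS}\le\tfrac12.
$$

*(ii) $T$ is injective on $B(3R)$ and has an inverse $S:B(2R)\to B(3R)$. This inverse maps $B_u(2R)$ diffeomorphically onto an open subset of $B_u(3R)$ containing $B_u(R)$.*

*Proof.* On the complex ball $\|q\|_u,\|r\|_u<4R$ we have $|V_n|_2\le CR$ and $[V]_n\le CR\varepsilon_n$. So Lemma 2 applies for all $|n|\ge N$ if $N$ is large, or if $R$ is small and $N=0$. It gives
$$
u(n)|F_n|\le C'R^2\varepsilon_n^2,\qquad\|dF_n\|_{L^2\times L^2\to\mathbb C}\le C'R\varepsilon_n,
$$
where $C'$ depends only on $R$ and stays bounded for $R\le1$. By (3.1), the series for $F$ converges uniformly in $X_u$, and the bounds on $\|F\|_u$ and $\|dF\|_{HS}$ hold for large $N$ or small $R$. Cauchy's estimate gives the remaining bound in (i).

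By (i), $T$ is injective on $B(3R)$ and maps $B_u(R)$ into $B_u(2R)$. For $z\in B_u(2R)$, the equation $\psi=z-F(\psi)$ is solved by contraction in the ball $\|\psi\|_u\le5R/2$. The solution is smooth in $z$ by the implicit function theorem. It does not depend on $u$, by injectivity on $B(3R)$. ∎

Let $\mathcal B_v(R)$ be the union of the balls $B_u(R)$ over all submultiplicative weights $u\asymp v$. It is open in $X_v$. By Lemma 5, $S$ maps $\mathcal B_v(2R)$ diffeomorphically onto an open set
$$
U=S(\mathcal B_v(2R))\subset X_v,\qquad U\supset\mathcal B_v(R).
$$

The subexponential condition enters only through the next lemma. Flattening a weight in this way is a device used in [DM, P, GL].

**Lemma 6.** *If $v(k)^{1/|k|}\to1$, there are submultiplicative weights $v_\delta\asymp v$, $\delta>0$, with $v_\delta(k)\le e^{\delta|k|}$ and $\lim_{\delta\to0}\|\psi\|_{v_\delta}=\|\psi\|$ for all $\psi\in X_v$. Hence $\mathcal B_v(R)=B(R)\cap X_v$.*

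*Proof.* Put $v_\delta(k)=\inf_jv(k-j)e^{\delta|j|}$. This is a submultiplicative weight, and $v_\delta(k)\le\min(v(k),e^{\delta|k|})$. Since $v(j)\le C_\delta e^{\delta|j|}$, we also have $v\le C_\delta v_\delta$. The norms converge because $v_\delta\to1$ pointwise, $v_\delta\le v$, and $\langle k\rangle^\beta v(k)\psi_k\to0$. ∎

## 5. Finite-gap manifolds. Symplectic volume

Fix $R$ and $N=N(R)$. Let $\mathcal P_M$ be the space of trigonometric polynomials of degree at most $M$, and $P_M$ the projection onto it. For $M\ge N$ put
$$
\mathcal M_M=S(B(2R)\cap\mathcal P_M).
$$
On this manifold $z_n=0$ for $|n|>M$. Lemmas 5 and 6, applied to the weight $\langle k\rangle^2$, show that $S$ maps $B(2R)\cap\mathcal P_M$ smoothly into $H^2$.

Let $p_M(z)\,dz$ be the symplectic volume $|(S^*\omega)^{2M+1}|/(2M+1)!$ on $B(2R)\cap\mathcal P_M$. Write
$$
A=dF(\psi),\qquad d_M(\psi)=\det(I+P_MAP_M).
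$$

**Lemma 7.** *(i) On $B(3R)$, the traces $\operatorname{tr}P_MAP_M$ converge uniformly, and $C^{-1}\le d_M\le C$. There is a function $d$ such that $d_M(\psi^M)\to d(\psi)$ whenever $\psi^M\to\psi$ in $B(3R)$.*

*(ii) $p_M(z)\,d_M(Sz)\to1$ as $M\to\infty$, uniformly in $z\in B(2R)\cap\mathcal P_M$.*

*Proof.* (i) By Lemma 2(ii),
$$
\|(I-P_M)A\|_{HS}\le\eta_M:=C\Big(\sum_{|n|>M}\varepsilon_n^2\Big)^{1/2}\to0.
$$
Each row of $A$ is continuous in $\psi$, so $A$ is continuous in the Hilbert–Schmidt norm. Further,
$$
\operatorname{tr}P_MAP_M=2\operatorname{Re}\sum_{N\le|n|\le M}\partial F_n/\partial q_n,
$$
and the terms are continuous and $O(\varepsilon_n^2)$. Now write
$$
d_M={\det}_2(I+P_MAP_M)\exp(\operatorname{tr}P_MAP_M).
$$
The Carleman determinant ${\det}_2$ is continuous in the Hilbert–Schmidt norm, and $|\log{\det}_2(I+Z)|\le\|Z\|_{HS}^2$ when $\|Z\|_{HS}\le1/2$. This proves (i).

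(ii) Let $P=P_M$ and $\psi=Sz$. The differential of $S$ on $\mathcal P_M$ is $G=(I+A)^{-1}|_{\mathcal P_M}$, whose $L^2$ operator norm is at most $2$. Put $G_0=PG$ and $G_1=(I-P)G$. Then
$$
G_1=-(I-P)AG,\qquad(I+PAP)G_0=I-PAG_1.
$$
Thus $\|G_1\|_{HS}\le2\eta_M$, and $PAG_1$ has trace norm at most $\eta_M$. It follows that $d_M\det G_0=1+O(\eta_M)$, and that $G_0^{-1}$ is uniformly bounded for large $M$.

Let $\mathcal J$ be the operator of $\omega$. It is orthogonal and commutes with $P$. The matrix of $S^*\omega$ is therefore
$$
G_0^T\mathcal JG_0+G_1^T\mathcal JG_1=G_0^T(\mathcal J+Z)G_0,
$$
where $Z$ has trace norm $O(\eta_M^2)$. Its determinant is $p_M^2$, and (ii) follows. ∎

## 6. Convergence of the finite-gap Gibbs states

Put
$$
d\tilde\gamma(z)=\exp\Big(\sum_{|n|<N}w(n)^2|z_n|^2\Big)d\gamma_w(z).
$$
This measure is a multiple of Lebesgue measure in the modes $|n|<N$, and is Gaussian in the others. Define finite measures $\nu_M$ and $\nu$ by
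$$
\int f\,d\nu_M=\int_{\|P_Mz\|<2R}f(SP_Mz)\,p_M(P_Mz)\,d\tilde\gamma(z),\qquad\int f\,d\nu=\int_{B(2R)}\frac{f(Sz)}{d(Sz)}\,d\tilde\gamma(z).
$$
Up to a constant, $\nu_M$ is the symplectic volume of $\mathcal M_M$ multiplied by
$$
\exp\Big(-\sum_{N\le|n|\le M}w(n)^2|z_n|^2\Big).\tag{6.1}
$$

**Lemma 8.** *Let $R\ge C(K)K$, with $C(K)$ from Lemma 4. The restriction of $\nu$ to any flow-invariant Borel set $\mathcal O\subset B(K)$ is invariant.*

*Proof.* Orbits starting in $B(K)$ stay in $B(R)$. By Lemma 3 they conserve $|z_n|$ for $|n|\ge N$. Hence $\Phi_t$ maps $\mathcal M_M\cap B(K)$ injectively into $\mathcal M_M$ and preserves (6.1).

The flow is smooth on $H^2$, and its linearization preserves $\omega$. So $T\Phi_tS$ is a smooth injection of an open subset of $\mathcal P_M$ into $\mathcal P_M$ which preserves $S^*\omega$. For large $M$ this form is nondegenerate by Lemma 7, and the change of variables formula gives
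$$
\int_{B(K)}f\circ\Phi_t\,d\nu_M\le\int f\,d\nu_M,\qquad f\ge0.\tag{6.2}
$$

Let $f\ge0$ be bounded and continuous on $L^2$. For $z\in X$ we have $P_Mz\to z$ in $X$, and $\|P_Mz\|=\|z\|$ for large $M$. By Lemma 7, the densities $p_M$ are uniformly bounded for large $M$, and $p_M(P_Mz)\to1/d(Sz)$ on $B(2R)$. All the integrands vanish outside $\{\|P_Nz\|<2R\}$, a set of finite $\tilde\gamma$-measure.

Apply dominated convergence on the right of (6.2). On the left apply Fatou's lemma, using that $B(K)$ is open and $\Phi_t$ is continuous on $L^2$. We obtain (6.2) for $\nu$, that is,
$$
\Phi_{t*}(\nu|_{B(K)})\le\nu.
$$
Restricting to $\mathcal O$ gives $\Phi_{t*}(\nu|_{\mathcal O})\le\nu|_{\mathcal O}$. The two sides have the same finite mass, so they are equal. ∎

## 7. Identification of the measure

Let $\mathcal H=\{\psi:\sum w(k)^2|\psi_k|^2<\infty\}$, the Cameron–Martin space of $\gamma_w$. A bounded operator $Z:X_v\to\mathcal H$ restricts to a Hilbert–Schmidt operator on $\mathcal H$, with norm at most $C\|Z\|$. Indeed, the square of that norm is a constant multiple of $\int\|Z\psi\|_{\mathcal H}^2\,d\gamma_w$. In view of this, Ramer's theorem [R] (see also [Bo, Chapter 6]) takes the following form.

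**Lemma 9** (Ramer). *Let $U\subset X_v$ be open and $F:U\to\mathcal H$ continuously differentiable. Suppose that $T=I+F$ is a homeomorphism onto an open set, and that $I+dF$ is invertible on $\mathcal H$ at every point. Then, for Borel $Q\subset U$,*
$$
\gamma_w(TQ)=\int_Q|{\det}_2(I+dF|_{\mathcal H})|\exp\Big(-\delta F-\sum w(n)^2|F_n|^2\Big)d\gamma_w,
$$
*where the Gaussian divergence $\delta F$ is the limit in measure on $U$ of*
$$
2\operatorname{Re}\sum_{|n|\le M}w(n)^2\bar\psi_nF_n-\operatorname{tr}P_M\,dF\,P_M.
$$

**Lemma 10.** *On $U=S(\mathcal B_v(2R))$, the limit $W$ exists in measure and $d\nu=\chi_Re^{-W}d\gamma_w$, where*
$$
\log\chi_R=\sum_{|n|<N}w(n)^2J_n+\sum_{|n|\ge N}w(n)^2(J_n-|z_n|^2).
$$

*Proof.* Let $u\asymp v$. On the complex ball in the proof of Lemma 5 we have $w(n)|F_n|\le C\langle n\rangle^s\varepsilon_n^2$. By (3.1), $F$ is a uniform limit of holomorphic maps into $\mathcal H$ on that ball. So $F:U\to\mathcal H$ is smooth. The operator $I+dF$ is injective by Lemma 5(i). Since $dF|_{\mathcal H}$ is compact, $I+dF$ is invertible on $\mathcal H$. Thus Lemma 9 applies.

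By Lemma 7(i), the traces in the formula for $\delta F$ converge to a finite limit $\theta$. The projections $P_M$ are also orthogonal in $\mathcal H$, so
$$
{\det}_2(I+dF|_{\mathcal H})=\lim_M{\det}_2(I+P_MAP_M)=d\,e^{-\theta}.
$$
Since $2\operatorname{Re}\bar\psi_nF_n+|F_n|^2=|z_n|^2-|\psi_n|^2$, the density in Lemma 9 equals
$$
d(\psi)\exp\Big(-\lim_M\sum_{N\le|n|\le M}w(n)^2(|z_n|^2-|\psi_n|^2)\Big).
$$
The factor $d$ cancels the factor $1/d$ which came from the symplectic volume. By Lemma 3(ii), at each point only finitely many $|z_n|^2$ differ from $J_n$. This gives the existence of $W$. Multiplying by the density of $\tilde\gamma$ gives the formula. ∎

**Proof of Theorem 1.** For $K=1,2,\dots$ put
$$
\mathcal O_K=\{\psi\in X:\sup_t\|\Phi_t\psi\|<K\},\qquad R_K=C(K)K.
$$
The sets $\mathcal O_K$ are invariant and Borel. They exhaust $X$ by Lemma 4. For $R=R_K$, Lemma 6 gives $U\supset B(R)\cap X_v$, and both $\nu$ and $\gamma_w$ are carried by $X_v$. Lemma 10 now proves (i).

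By Lemmas 8 and 10, the measures $1_{\mathcal O_K}\chi_{R_K}e^{-W}d\gamma_w$ are finite and invariant. Choose $c_K>0$ so that their combination has mass one, and put
$$
\chi=\sum_Kc_K1_{\mathcal O_K}\chi_{R_K}.
$$
This function is positive and finite almost everywhere. By Lemma 3 it is invariant under the flow and under translations. Both $W$ and $\gamma_w$ are translation invariant. This proves (ii).

For (iii), take $\psi\in X_v\cap\mathcal O_K$, $R=R_K$, and $z(t)=T\Phi_t\psi$. We have $\|z(t)\|\le3R/2$, and the moduli of the modes $|n|\ge N$ are constant. By Lemma 6, for small $\delta$ and all $t$,
$$
\|z(t)\|_{v_\delta}\le\max\big(\tfrac32Re^{\delta N},\|z(0)\|_{v_\delta}\big)<2R.
$$
So the whole orbit lies in $B_{v_\delta}(3R)$. For $|n|\ge N$, Lemma 5(i) gives
$$
w(n)\big||(\Phi_t\psi)_n|-|\psi_n|\big|\le2w(n)\sup_{t'}|F_n(\Phi_{t'}\psi)|\le C\langle n\rangle^s\varepsilon_n^2.
$$
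This is square summable by (3.1). ∎

**Proof of Theorem 3.** Take $R$ so small that $N=0$, and then $K\le1$ with $C(1)K\le R$. All the moduli $|z_n|$ are conserved on $\mathcal O_K$, so the set
$$
\mathcal O=\{\psi\in\mathcal O_K:\ T\psi\in B_v(2R)\}\subset U
$$
is invariant. It contains a neighbourhood of zero in $X_v$, and hence has positive $\gamma_w$-measure. By Lemmas 8 and 10, the normalized restriction of $\nu$ to $\mathcal O$ is the required measure. ∎

## 8. A two-mode potential. The tau function

We now treat $q$ and $r$ as independent unknowns:
$$
iq_t=D^2q+2q^2r,\qquad-ir_t=D^2r+2r^2q.\tag{8.1}
$$
For $r=\kappa\bar q$ this is the original equation. Let
$$
\Theta_t(\zeta)=\sum_{\mathbf p}\Big(\frac{\dim\mathbf p}{|\mathbf p|!}\Big)^2e^{-2it\,c(\mathbf p)}\zeta^{|\mathbf p|}.
$$
The sum runs over all partitions. Here $\dim\mathbf p$ is the number of standard tableaux of shape $\mathbf p$, and $c(\mathbf p)$ is the sum of the contents of its boxes. The identity $\sum_{|\mathbf p|=n}(\dim\mathbf p)^2=n!$ shows that
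$$
\Theta_0(\zeta)=e^\zeta,\qquad|\Theta_t(\zeta)|\le e^{|\zeta|}.
$$

This series is the generating function of simple Hurwitz numbers, a known Toda tau function [O]. Its determinant form at $t=0$ appears in [BOO]. That potentials with one-sided Fourier series are explicitly solvable goes back to Gasymov [G]. We derive the formula we need by the usual matrix method for multisolitons; compare [Ma].

**Lemma 11.** *The solution of (8.1) in formal power series in $\alpha$, with data $q=\alpha e^{ix}$, $r=\kappa\alpha$, satisfies*
$$
qr=D^2\log\Theta_t\big(\kappa\alpha^2e^{i(x-t)}\big).
$$

*Proof.* For $j,k\ge0$ put
$$
f_j=\frac{\alpha(\kappa\alpha^2)^j}{j!^2}e^{i(j+1)x-i(j+1)^2t},\qquad\tilde f_j=-\frac{\kappa\alpha(\kappa\alpha^2)^j}{j!^2}e^{ijx+ij^2t},
$$
$$
C_{jk}=\frac{f_j}{j+k+1},\qquad\tilde C_{jk}=\frac{\tilde f_j}{j+k+1}.
$$
Only finitely many indices contribute at each order in $\alpha$, so we may compute as with finite matrices. Let $\mathbf 1$ be the column of ones, and introduce the block matrices
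$$
\mathsf M=\begin{pmatrix}0&C\\ \tilde C&0\end{pmatrix},\quad\phi=\begin{pmatrix}0&f\\ -\tilde f&0\end{pmatrix},\quad e=\begin{pmatrix}\mathbf 1^T&0\\ 0&\mathbf 1^T\end{pmatrix},\quad\Sigma=\begin{pmatrix}I&0\\ 0&-I\end{pmatrix}.
$$
Let $\Lambda$ be diagonal, with entries $j+1$ in the first block and $-j$ in the second. With $\partial_1=D$ and $\partial_2=i\partial_t$,
$$
[\Lambda,\mathsf M]=\phi e,\qquad\partial_p\mathsf M=\Sigma\Lambda^p\mathsf M,\qquad\partial_p\phi=\Sigma\Lambda^p\phi,
$$
$$
\Sigma\mathsf M=-\mathsf M\Sigma,\qquad\Sigma\phi=-\phi\sigma_3,\qquad e\Sigma=\sigma_3e.
$$

Set $Q=(I+\mathsf M)^{-1}$ and $y=Q\phi$. These relations give $Q\Lambda=(\Lambda+ye)Q$ and $2Q\Sigma Q=\Sigma Q+Q\Sigma$. Therefore
$$
\partial_py=Q\Lambda^p\Sigma y=\tfrac12(\Lambda+ye)^p(\Sigma y-y\sigma_3).
$$
For the $2\times2$ matrices $Z=ey$ and $Z_1=e\Lambda y$ we obtain
$$
DZ=\tfrac12[\sigma_3,Z_1]+\tfrac12Z[\sigma_3,Z],\qquad iZ_t=DZ_1+Z\,DZ.
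$$
Write $Z=\begin{pmatrix}\xi&q\\ r&\eta\end{pmatrix}$. The first equation says that
$$
D\xi=-qr,\qquad D\eta=qr,\qquad Z_1^{12}=Dq-\xi q,\qquad Z_1^{21}=-Dr-\eta r.
$$
With these substitutions, the off-diagonal entries of the second equation are (8.1).

Next,
$$
2D\log\det(I+\mathsf M)=2\operatorname{tr}Q\Sigma\Lambda\mathsf M=\operatorname{tr}Q\Sigma[\Lambda,\mathsf M]=-\operatorname{tr}Z\sigma_3=\eta-\xi.
$$
Hence $qr=D^2\log\det(I-C\tilde C)$. By the Cauchy–Binet formula,
$$
\det(I-C\tilde C)=\sum_{l\ge0}\ \sum_{\substack{a_1>\dots>a_l\ge0\\ b_1>\dots>b_l\ge0}}\det\Big[\frac1{a_i+b_j+1}\Big]^2\prod_{i=1}^l(-f_{a_i}\tilde f_{b_i}).
$$
Regard $(a\,|\,b)$ as the Frobenius coordinates of a partition $\mathbf p$. The classical identities
$$
\frac{\dim\mathbf p}{|\mathbf p|!}=\frac{\det[1/(a_i+b_j+1)]}{\prod a_i!\,b_i!},\qquad\sum(a_i+b_i+1)=|\mathbf p|,\qquad\sum\big((a_i+1)^2-b_i^2\big)=|\mathbf p|+2c(\mathbf p)
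$$
identify the determinant with $\Theta_t(\kappa\alpha^2e^{i(x-t)})$.

It remains to check the data. We have
$$
q=\mathbf 1^T(I-C\tilde C)^{-1}f,\qquad r=-\mathbf 1^T(I-\tilde CC)^{-1}\tilde f.
$$
At $t=0$ we have $\tilde f=-\kappa e^{-ix}f$, so $r=\kappa e^{-ix}q$. Also $qr=\kappa\alpha^2e^{ix}$, because $\Theta_0=e^\zeta$. Thus $q^2=\alpha^2e^{2ix}$. The first-order term fixes the sign, giving $q=\alpha e^{ix}$ and $r=\kappa\alpha$. Formal solutions are determined recursively by their data. ∎

**Lemma 12.** *Write $\log\Theta_t(\zeta)=\sum_{j\ge1}c_j(t)\zeta^j$. Then $\limsup_j|c_j(t)|^{1/j}\ge\frac12\sin^2t$.*

*Proof.* We have $\Theta_t=1+\zeta+\frac12\zeta^2\cos2t+\cdots$, so $c_2=-\sin^2t$. Suppose the series converges for $|\zeta|<\varrho$. Its real part is at most $\varrho$ there. The Borel–Carathéodory inequality for coefficients gives $|c_2|\le2\varrho/\varrho^2$. Hence $1/\varrho\ge\frac12\sin^2t$. ∎

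## 9. Loss of analyticity

We transfer the singularity found in section 8 first to trigonometric data of the original equation, and then to random data.

Let $\mathcal A$ be the Wiener algebra, with norm $\|\cdot\|_{\ell^1}$, and fix $t$. By Picard iteration, the data in $\mathcal A\times\mathcal A$ for which (8.1) is solvable up to time $t$ form an open set, on which the solution map is holomorphic. This set contains $(\psi,\kappa\bar\psi)$ for every $\psi\in H^1$.

Both transfers use an inequality of Remez type. Put $\ell_B(z)=\max(\log|z|,-B)$ for $B>0$.

**Lemma 13.** *Let $G$ be holomorphic with $|G|\le1$ in $|\zeta|<\mathcal R$, where $\mathcal R\ge2$. Let $\rho$ be a random variable in $[0,1]$ with density at most $A$. Then*
$$
\ell_B(G(0))\le\mathbb E\,\ell_B(G(\rho))+\Big(2+\frac B{\log\mathcal R}\Big)\log(11A).
$$

*Proof.* We may assume $|G(0)|>e^{-B}$. Let $P$ be the Taylor polynomial of $G$ of order $d=\lceil B/\log\mathcal R\rceil$. On $[0,1]$ we have $|G-P|\le\mathcal R^{-d}\le e^{-B}$, so
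$$
\log|P|\le\ell_B(G)+\log2.
$$
Write $P(\zeta)=G(0)\prod(1-\zeta/\zeta_i)$, with at most $d$ factors. If $|\zeta_i|\ge2$, then $|1-\rho/\zeta_i|\ge1/2$. Otherwise the bound on the density gives
$$
\mathbb E\log|1-\rho/\zeta_i|\ge A\int_{-1/(2A)}^{1/(2A)}\log|x|\,dx-\log2=-\log(4eA).
$$
Summing over the factors and using $4e<11$ and $A\ge1$ proves the claim. ∎

**Lemma 14.** *If $t\notin\pi\mathbb Z$ and $b>0$, there are $m\in\mathbb N$ and $\alpha>0$ such that $a\big(\Phi_t(\alpha(1+e^{imx}))\big)<b$.*

*Proof.* Solve (8.1) with data
$$
q=\alpha(1+e^{imx}),\qquad r=\kappa\alpha(1+e^{-imx}),\qquad\alpha\in\mathbb C.
$$
For $j\ge1$, let $h_j(\alpha)$ be the $jm$-th Fourier coefficient of $qr$ at time $t$. There is $\epsilon=\epsilon(t)>0$, independent of $m$ and $j$, such that $h_j$ is holomorphic and bounded by $1$ in $|\alpha|<\epsilon$.

Only odd powers of $\alpha$ occur in $q$ and $r$. By induction, the coefficient of $\alpha^{2l+1}$ has frequencies at most $(l+1)m$ in $q$, and at most $lm$ in $r$. The top-frequency terms obey a closed recursion, the same as for the data $(\alpha e^{imx},\kappa\alpha)$. By Lemma 11 and the symmetry $(q,r)\mapsto m\,(q,r)(mx,m^2t)$, the product $qr$ for the latter data is
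$$
D^2\log\Theta_{m^2t}\big(\kappa\alpha^2m^{-2}e^{i(mx-m^2t)}\big).
$$
Hence $h_j$ vanishes to order $2j$, and its coefficient of $\alpha^{2j}$ has modulus $j^2m^{2-2j}|c_j(m^2t)|$.

Take $\mathcal R=121$ and $G_j(\zeta)=(\mathcal R/\zeta)^{2j}h_j(\epsilon\zeta/\mathcal R)$. By the Schwarz lemma, $|G_j|\le1$ for $|\zeta|<\mathcal R$. By Lemma 12,
$$
\limsup_j|G_j(0)|^{1/j}\ge\frac{\epsilon^2\sin^2(m^2t)}{2m^2}.\tag{9.1}
$$

Suppose the assertion fails. For real $\alpha>0$, the function $qr=\kappa|q|^2$ is then holomorphic in $|\operatorname{Im}x|<b$. Therefore
$$
\limsup_j j^{-1}\log|G_j(\rho)|\le-bm+2\log(\mathcal R/\rho),\qquad0<\rho\le1.
$$
Apply Lemma 13 with uniform $\rho$ and $B=bmj$. The error term is $B/2+O(1)$. Since $\ell_B(G_j)\le0$, Fatou's lemma gives
$$
\limsup_j|G_j(0)|^{1/j}\le Ce^{-bm/2},
$$
with an absolute constant $C$. Comparison with (9.1) shows that $m^2t\to0$ modulo $\pi$ as $m\to\infty$. Taking differences, $(2m+1)t\to0$, and then $2t=0$ modulo $\pi$. These two facts force $t=0$ modulo $\pi$, a contradiction. ∎

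**Lemma 15.** *Let $a_w>0$ and $0<b<\infty$. If $a(\Phi_t\psi)\ge b$ for $\gamma_w$-almost every $\psi$, then $a(\Phi_t\psi^0)\ge b$ for every trigonometric polynomial $\psi^0$.*

*Proof.* Let $f_n$ be the $n$-th Fourier coefficient of $q$ at time $t$, as a function of the data. After multiplication by one constant, all the $f_n$ are holomorphic and bounded by $1$ on a complex ball of radius $2\eta$ about $(\psi^0,\kappa\bar\psi^0)$ in $\mathcal A\times\mathcal A$. Fix $0<c<a_w$ and a large integer $J$, with $2^J$ greater than the degree of $\psi^0$.

For $j\ge J$, write the dyadic block of the Gaussian series in polar form:
$$
\sum_{2^j\le|k|<2^{j+1}}\frac{g_k}{w(k)}e^{ikx}=\rho_j\phi_j,\qquad\rho_j=2^{-j}\Big(\sum_{2^j\le|k|<2^{j+1}}|g_k|^2\Big)^{1/2}.
$$
All the $\rho_j$ and $\phi_j$ are independent. By the Cauchy–Schwarz inequality, $\|\phi_j\|_{\ell^1}\le e^{-c2^j}$ when $J$ is large.

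Since $\mathbb P(\rho_j>1)\le2^{1-j}$, the event that all $\rho_j\le1$ has positive probability. We condition on this event, which keeps the variables independent. The densities of the chi distributions are bounded uniformly in the dimension, by Stirling's formula. Thus $\rho_j$ has density at most $C2^j$.

For the modes $|k|<2^J$ we use $\psi^0+\rho_{J-1}\phi_{J-1}$, with two further independent variables. We take $\rho_{J-1}$ uniform on $[0,1]$, and $\phi_{J-1}$ uniform on a Euclidean sphere in these modes so small that $\|\phi_{J-1}\|_{\ell^1}\le e^{-c2^{J-1}}$. The law of
$$
\psi=\psi^0+\sum_{j\ge J-1}\rho_j\phi_j
$$
is absolutely continuous with respect to $\gamma_w$. Put $B=b|n|$. By the hypothesis and bounded convergence,
$$
|n|^{-1}\,\mathbb E\,\ell_B(f_n(\psi))\to-b,\qquad|n|\to\infty.\tag{9.2}
$$

We remove the blocks one at a time. Let $\psi^{(j)}=\psi^0+\sum_{J-1\le i<j}\rho_i\phi_i$. For large $J$, the function
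$$
\zeta\mapsto f_n\big(\psi^{(j)}+\zeta\phi_j,\ \kappa(\overline{\psi^{(j)}}+\zeta\bar\phi_j)\big)
$$
is holomorphic and bounded by $1$ in $|\zeta|<e^{c2^{j-1}}$. Apply Lemma 13 conditionally on all variables except $\rho_j$. This gives
$$
\mathbb E\,\ell_B(f_n(\psi^{(j)}))\le\mathbb E\,\ell_B(f_n(\psi^{(j+1)}))+Cj(1+|n|2^{-j}),
$$
where $C$ depends only on $b$ and $c$.

Sum over $J-1\le j<j_n=\lceil2\log_2|n|\rceil$. By Cauchy's estimate,
$$
|f_n(\psi)-f_n(\psi^{(j_n)})|\le C_\eta e^{-cn^2}\le e^{-B}
$$
for large $|n|$, so the remaining blocks change $\ell_B$ by at most $\log2$. We obtain
$$
\ell_B(f_n(\psi^0))\le\mathbb E\,\ell_B(f_n(\psi))+CJ2^{-J}|n|+C\log^2|n|.
$$
With (9.2), this gives $a(\Phi_t\psi^0)\ge b-CJ2^{-J}$. Let $J\to\infty$. ∎

**Proof of Theorem 2.** Lemmas 14 and 15 show that $\gamma_w\{a(\Phi_t\psi)<b\}>0$ for every $b>0$. For $b<a_w$ the set $\{a(\psi)<b\}$ is $\gamma_w$-null, so $\Phi_{t*}\gamma_w\not\ll\gamma_w$. An invariant measure equivalent to $\gamma_w$ would make $\gamma_w$ quasi-invariant. This proves (i).

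For (ii), let $\mathcal E=\{\psi\in H^1:a(\Phi_t\psi)=\infty\}$. We claim that a real line in $H^1$ either meets $\mathcal E$ in a null set or lies in $\mathcal E$.

On a connected complex neighbourhood of any compact segment of the line, the Fourier coefficients $f_n$ of the solution are holomorphic and uniformly bounded. Suppose $|n|^{-1}\log|f_n|\to-\infty$ on a subset of positive length. By Egorov's theorem the convergence is uniform on a compact subset of positive length. Such a set has positive harmonic measure, so the two-constants theorem gives convergence to $-\infty$ at every point of the neighbourhood. This proves the claim.

It follows that $1_{\mathcal E}$ is almost surely unchanged by averaging over any one of the variables $\operatorname{Re}g_k$, $\operatorname{Im}g_k$, and hence over any finite number of them. By Kolmogorov's zero–one law, $\gamma_w(\mathcal E)$ is $0$ or $1$. By (i), it is $0$.

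If $a_w=\infty$, the entire functions have full measure for $\gamma_w$ and measure zero for $\Phi_{t*}\gamma_w$. An invariant measure absolutely continuous with respect to $\gamma_w$ would be absolutely continuous with respect to both, and hence zero. ∎
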